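\documentclass[a4paper,reqno]{amsart}
\usepackage{mathptmx,amssymb,amsmath,enumerate}

\newcommand{\pspace}{\Omega}
\newcommand{\gambles}{\mathcal{L}}
\newcommand{\linlat}{\mathcal{K}}
\newcommand{\field}{\mathcal{F}}
\newcommand{\lowfnl}{{\underline{\Gamma}}}
\newcommand{\alowfnl}{{\underline{\Psi}}}
\newcommand{\lnex}{{\underline{E}}}
\newcommand{\norm}[1]{{\lVert#1\rVert}}
\newcommand{\abs}[1]{{\lvert#1\rvert}}
\newcommand{\set}[2]{\left\{#1\colon#2\right\}}
\newcommand{\dif}{{\,\mathrm{d}}}
\newcommand{\SetN}{\mathbb{N}}
\newcommand{\SetR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Chain additive exact functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
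\begin{abstract}
  We give a short and self-contained proof of the representation theorem of De~Cooman, Troffaes and Miranda: for an exact functional on a linear lattice of gambles containing the constants, $2$-monotonicity and comonotone additivity are equivalent, and make the functional a Choquet integral with respect to its inner extension. Both implications come from a single argument, which shows that the inner extension is additive along finite chains of events. It requires neither Greco's representation theorem nor Choquet's super-additivity theorem.
\end{abstract}
\maketitle

\section{Introduction}

Exactness, a notion due to Maa\ss\ \cite{maass2002,maass2003}, is what remains of the coherence of lower previsions (Walley \cite{walley1991}) when normalisation is dropped. Among the exact functionals, the Choquet integrals (Choquet \cite{choquet1953}) are especially convenient, because they can be calculated from a set function. De~Cooman, Troffaes and Miranda \cite[Thm.~18]{cooman2008}, continuing their work on lower previsions \cite{cooman2005}, have characterised them. On a linear lattice of bounded functions that contains the constants, an exact functional is $2$-monotone if and only if it is comonotone additive, and it is then the Choquet integral with respect to its inner extension.

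Their proof treats the two implications separately, and imports three results. These are Greco's representation theorem \cite{greco1982}; the comonotone additivity of the Choquet integral (Denneberg \cite[Prop.~5.1]{denneberg1994}); and Walley's \cite{walley1981} formula for the natural extension of a $2$-monotone set function, which contains Choquet's super-additivity theorem (see K\"onig \cite{koenig2003} for its history, and Alfonsi \cite{alfonsi2015} for an elementary proof). It also uses the preservation of $2$-monotonicity under inner extension, and a preliminary representation theorem for measurable functions \cite[Thms.~15 and~17]{cooman2008}.

There are related results in other settings. On the bounded functions that are measurable with respect to a field of sets, Schmeidler \cite{schmeidler1986} obtains a Choquet integral from comonotone additivity, and Chateauneuf and Cornet \cite{chateauneuf2018} obtain one from submodularity, without assuming sub-additivity. For finite spaces, see also Couceiro and Marichal \cite{couceiro2011} and \v{S}kulj \cite{skulj2022}. In all these settings the simple functions are dense in the domain, whereas a linear lattice need not contain any non-constant indicator: think of the continuous functions on $[0,1]$. Cerreia-Vioglio \textit{et al.} \cite{cerreia2012,cerreia2015} do treat general lattices, and functionals that need not be monotone. They use a point-wise continuity assumption in the first paper, and Kakutani's representation theorem in the second.

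Here, we prove the theorem of \cite{cooman2008} in full from the definitions, using no analysis beyond the Riemann integration of monotone functions. The individual devices are known. Cutting a function at a constant level is the basis of Greco's theorem, and is studied as `horizontal additivity' in \cite{couceiro2011}. Approximation by step functions, and the description of comonotonicity by level sets, are standard \cite{denneberg1994,schmeidler1986}. Closest to our argument is a step in the proof of \cite[Thm.~18]{cooman2008} itself. There, after Greco's theorem has been applied to a comonotone additive functional, a cut shows that its inner extension is additive on two nested events, and hence $2$-monotone on events. Our contribution is to observe that this step works under \emph{either} hypothesis, for \emph{any} finite chain of events, and \emph{before} a representation is available, and that it then makes all five of the results listed above unnecessary.

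Section~\ref{sec:definitions} collects the definitions, and Section~\ref{sec:representation} contains the proof of the theorem. In Section~\ref{sec:natural-extension} we derive its versions for $n$-monotone functionals and their natural extensions. Section~\ref{sec:conclusions} explains where the savings come from.

\section{Exact functionals: a short introduction}
\label{sec:definitions}

\subsection{Notation and definitions}

Fix a non-empty set $\pspace$. Its subsets are called \emph{events}, and the bounded maps from $\pspace$ to $\SetR$ are called \emph{gambles}. We write $\gambles$ for the set of gambles, $I_A$ for the indicator of an event $A$, $\wedge$ and $\vee$ for point-wise minimum and maximum, and $f^+$ for $f\vee0$. Real numbers are identified with constant gambles. Throughout, $\linlat$ is a \emph{linear lattice of gambles containing the constants}: a linear subspace of $\gambles$ that contains $1$ and is closed under $\wedge$ and $\vee$.

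A map $\lowfnl\colon\gambles\to\SetR$ is an \emph{exact functional} if, for all $f,g\in\gambles$, $\lambda\geq0$ and $c\in\SetR$,
\begin{enumerate}[(E1)]
\item $f\leq g$ implies $\lowfnl(f)\leq\lowfnl(g)$;
\item $\lowfnl(\lambda f)=\lambda\lowfnl(f)$;
\item $\lowfnl(f+g)\geq\lowfnl(f)+\lowfnl(g)$;
\item $\lowfnl(f+c)=\lowfnl(f)+\lowfnl(c)$.
\end{enumerate}
Restrictions of such maps to subsets of $\gambles$ are called exact too. We abbreviate $\lowfnl(I_A)$ to $\lowfnl(A)$. By (E2) and (E4), $\lowfnl(1)+\lowfnl(-1)=\lowfnl(0)=0$, so $\lowfnl(c)=c\lowfnl(1)$ for all real $c$. Applying (E1) and (E4) to $f\leq g+\sup\abs{f-g}$, and then exchanging $f$ and $g$, we get
\begin{equation}\label{eq:continuity}
  \abs{\lowfnl(f)-\lowfnl(g)}\leq\lowfnl(1)\sup\abs{f-g}.
\end{equation}
All our functionals have $1$ in their domain, and we write $\norm{\lowfnl}:=\lowfnl(1)$. This agrees with the norm used in \cite{cooman2008,maass2003}; see Section~\ref{sec:natural-extension}.

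Let $n\in\SetN\cup\{\infty\}$, where $\SetN=\{1,2,\dots\}$. A functional $\lowfnl$ on a lattice of gambles is \emph{$n$-monotone} if
\begin{equation}\label{eq:n-monotone}
  \sum_{I\subseteq\{1,\dots,p\}}(-1)^{\abs{I}}
  \lowfnl\Bigg(\bigwedge_{i\in I\cup\{0\}}f_i\Bigg)\geq0
\end{equation}
for every $p\in\SetN$ with $p\leq n$ and all $f_0$, \dots, $f_p$ in its domain. For $p=1$ this is monotonicity. A monotone functional is $2$-monotone precisely when
\begin{equation}\label{eq:2-monotone}
  \lowfnl(f)+\lowfnl(g)\leq\lowfnl(f\vee g)+\lowfnl(f\wedge g)
\end{equation}
for all $f$ and $g$ in its domain. [For necessity, take $f_0=f_1\vee f_2$ in Eq.~\eqref{eq:n-monotone}. For sufficiency, apply Eq.~\eqref{eq:2-monotone} to $f_0\wedge f_1$ and $f_0\wedge f_2$, whose maximum is at most $f_0$.]

Gambles $f$ and $g$ are \emph{comonotone} if there are no $\omega_1,\omega_2\in\pspace$ with $f(\omega_1)<f(\omega_2)$ and $g(\omega_1)>g(\omega_2)$. A functional $\lowfnl$ on $\linlat$ is \emph{comonotone additive} if $\lowfnl(f+g)=\lowfnl(f)+\lowfnl(g)$ for all comonotone $f,g\in\linlat$.

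Finally, let $\mu$ be a monotone real-valued function on all events, with $\mu(\emptyset)=0$. The \emph{Choquet integral} of a gamble $f$ with values in $[a,b]$ is
\begin{equation}\label{eq:choquet}
  (C)\int f\dif\mu:=a\mu(\pspace)+(R)\int_a^b\mu(\{f\geq x\})\dif x.
\end{equation}
The Riemann integral on the right exists because its integrand is non-increasing. The choice of $a$ and $b$ is immaterial, since that integrand equals $\mu(\pspace)$ for $x\leq\inf f$ and $0$ for $x>\sup f$.

\subsection{The inner extension}

The \emph{inner extension} of an exact functional $\lowfnl$ on $\linlat$ is defined on $\gambles$ by
\begin{equation*}
  \lowfnl_*(f):=\sup\set{\lowfnl(g)}{g\in\linlat,\ g\leq f}.
\end{equation*}
The following fact is well known (compare Walley \cite[Thm.~3.1.4]{walley1991}).

\begin{proposition}\label{prop:inner}
  If\/ $\lowfnl$ is exact on $\linlat$, then $\lowfnl_*$ is an exact extension of\/ $\lowfnl$ to $\gambles$.
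\end{proposition}

\begin{proof}
  Call $g$ a minorant of $f$ if $g\in\linlat$ and $g\leq f$. The constant $\inf f$ is a minorant, and every minorant is at most $\sup f$, so $\lowfnl_*(f)$ is finite. Clearly $\lowfnl_*$ satisfies (E1), and it extends $\lowfnl$ because $\lowfnl$ is monotone. In particular $\lowfnl_*(0)=0$. The maps $g\mapsto\lambda g$, for $\lambda>0$, and $g\mapsto g+c$ take the minorants of $f$ onto those of $\lambda f$ and $f+c$, which gives (E2) and (E4). The sum of minorants of two gambles is a minorant of their sum, which gives (E3).
\end{proof}

\section{Representation results}
\label{sec:representation}

Both implications of the theorem pass through the following property.

\begin{definition}
  A functional $\alowfnl$ on $\gambles$ is \emph{chain additive} if
  \begin{equation*}
    \alowfnl(I_{A_1}+\dots+I_{A_m})=\alowfnl(A_1)+\dots+\alowfnl(A_m)
  \end{equation*}
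  for all $m\in\SetN$ and all events $A_1\supseteq\dots\supseteq A_m$, not necessarily distinct.
\end{definition}

\begin{lemma}\label{lem:cut}
  If an exact functional\/ $\lowfnl$ on $\linlat$ is comonotone additive or $2$-monotone, then $\lowfnl_*$ is chain additive.
\end{lemma}

\begin{proof}
  Under either hypothesis, every $g\in\linlat$ satisfies
  \begin{equation}\label{eq:cut}
    \lowfnl(g)\leq\lowfnl(g\wedge1)+\lowfnl\big((g-1)^+\big).
  \end{equation}
  In the first case, this is because $g\wedge1$ and $(g-1)^+$ add up to $g$ and, as non-decreasing functions of $g$, are comonotone. In the second, apply Eq.~\eqref{eq:2-monotone} to $g$ and $1$, and use (E4) on $g\vee1=(g-1)^++1$.

  Now let $A_1\supseteq\dots\supseteq A_m$ with $m\geq2$, and put $h:=I_{A_2}+\dots+I_{A_m}$. Take any $g\in\linlat$ with $g\leq I_{A_1}+h$. Then $g\leq0$ outside $A_1$, so $g\wedge1\leq I_{A_1}$. Also $g-1\leq h$ and $0\leq h$, so $(g-1)^+\leq h$. Eq.~\eqref{eq:cut} therefore gives $\lowfnl(g)\leq\lowfnl_*(A_1)+\lowfnl_*(h)$, and taking the supremum over $g$,
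  \begin{equation*}
    \lowfnl_*(I_{A_1}+h)\leq\lowfnl_*(A_1)+\lowfnl_*(h).
  \end{equation*}
  The reverse inequality is (E3) for $\lowfnl_*$. Induction on $m$ finishes the proof.
\end{proof}

Next, a single passage to the limit yields both the integral formula and comonotone additivity.

\begin{lemma}\label{lem:chain}
  A chain additive exact functional\/ $\alowfnl$ on $\gambles$ is the Choquet integral with respect to its restriction to events, and it is comonotone additive and $2$-monotone.
\end{lemma}

\begin{proof}
  Let $f$ and $g$ be comonotone gambles with values in $[a,b]$, where $a<b$. The events $\{f\geq x\}$ and $\{g\geq y\}$, for $x,y\in\SetR$, together form a chain: a point in $\{g\geq y\}\setminus\{f\geq x\}$ and a point in $\{f\geq x\}\setminus\{g\geq y\}$ would violate comonotonicity. For $m\in\SetN$, put $\delta:=(b-a)/m$ and $x_k:=a+k\delta$. Rounding each of $f$ and $g$ down to the grid $x_0$, \dots, $x_m$, and adding the results, gives
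  \begin{equation*}
    s_m:=2a+\delta\sum_{k=1}^m\big(I_{\{f\geq x_k\}}+I_{\{g\geq x_k\}}\big),
    \qquad s_m\leq f+g\leq s_m+2\delta.
  \end{equation*}
  By (E2), (E4) and chain additivity,
  \begin{equation*}
    \alowfnl(s_m)=2a\alowfnl(1)
    +\delta\sum_{k=1}^m\alowfnl(\{f\geq x_k\})
    +\delta\sum_{k=1}^m\alowfnl(\{g\geq x_k\}).
  \end{equation*}
  The last two terms are Riemann sums. Letting $m\to\infty$, and using Eq.~\eqref{eq:continuity} on the left, we find
  \begin{equation}\label{eq:both}
    \alowfnl(f+g)=(C)\int f\dif\alowfnl+(C)\int g\dif\alowfnl.
  \end{equation}
  Every gamble $f$ is comonotone with $g=0$, so $\alowfnl(f)=(C)\int f\dif\alowfnl$ on $\gambles$. With this, Eq.~\eqref{eq:both} says that $\alowfnl$ is comonotone additive.

  For any events $A$ and $B$, (E3) and chain additivity give
  \begin{equation*}
    \alowfnl(A)+\alowfnl(B)\leq\alowfnl(I_A+I_B)
    =\alowfnl(I_{A\cup B}+I_{A\cap B})
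    =\alowfnl(A\cup B)+\alowfnl(A\cap B).
  \end{equation*}
  Given arbitrary gambles $f$ and $g$ with values in $[a,b]$, take $A=\{f\geq x\}$ and $B=\{g\geq x\}$, so that $A\cup B=\{f\vee g\geq x\}$ and $A\cap B=\{f\wedge g\geq x\}$. Integrating over $x\in[a,b]$ and adding $2a\alowfnl(1)$ to both sides gives Eq.~\eqref{eq:2-monotone} for $\alowfnl$.
\end{proof}

\begin{theorem}[{De Cooman, Troffaes and Miranda \cite[Thm.~18]{cooman2008}}]\label{theo:main}
  For an exact functional\/ $\lowfnl$ on a linear lattice of gambles $\linlat$ containing the constants, comonotone additivity and $2$-monotonicity are equivalent. When they hold, $\lowfnl_*$ has both properties on $\gambles$, and
  \begin{equation*}
    \lowfnl_*(f)=(C)\int f\dif\lowfnl_*
    =\norm{\lowfnl}\inf f+(R)\int_{\inf f}^{\sup f}\lowfnl_*(\{f\geq x\})\dif x
  \end{equation*}
  for every gamble $f$. In particular, this formula gives $\lowfnl(f)$ for every $f\in\linlat$.
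\end{theorem}

\begin{proof}
  If $\lowfnl$ has either property, then $\lowfnl_*$ is exact by Proposition~\ref{prop:inner} and chain additive by Lemma~\ref{lem:cut}. By Lemma~\ref{lem:chain}, $\lowfnl_*$ satisfies the formula and has both properties. Its restriction $\lowfnl$ then has both properties as well.
\end{proof}

\section{$n$-Monotonicity and natural extension}
\label{sec:natural-extension}

The proof of the theorem is now complete. In \cite{cooman2008} the representation is also stated in terms of natural extension, and we recover those statements too.

Let $\lowfnl$ be an exact functional whose domain contains $1$. For any exact extension $\alowfnl$ of $\lowfnl$ to $\gambles$, properties (E1)--(E4) give
\begin{equation}\label{eq:bound}
  \lambda+\sum_{k=1}^m\lambda_kf_k\leq f
  \implies
  \lambda\norm{\lowfnl}+\sum_{k=1}^m\lambda_k\lowfnl(f_k)\leq\alowfnl(f),
\end{equation}
where $f\in\gambles$, $m\in\SetN$, $\lambda\in\SetR$, $\lambda_k\geq0$, and the $f_k$ lie in the domain of $\lowfnl$. Maa\ss's norm is the infimum of the constants $c\geq0$ that can replace $\norm{\lowfnl}$ in this implication when $f$ also lies in that domain. It does equal $\lowfnl(1)$, since the choice $m=1$, $f=f_1=1$, $\lambda_1=2$, $\lambda=-1$ forces $c\geq\lowfnl(1)$. The \emph{natural extension} of $\lowfnl$ is defined on $\gambles$, with the same ranges for the variables, by
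\begin{equation}\label{eq:natural}
  \lnex_\lowfnl(f):=\sup\set{\lambda\norm{\lowfnl}+\sum_{k=1}^m\lambda_k\lowfnl(f_k)}
  {\lambda+\sum_{k=1}^m\lambda_kf_k\leq f}.
\end{equation}

The next result is \cite[Cor.~19]{cooman2008}. Our argument for its $n$-monotonicity claim is a condensed form of the one for \cite[Thm.~15]{cooman2008}, which goes back to Choquet \cite[Lem.~18.3]{choquet1953}.

\begin{corollary}\label{cor:natural}
  Let $2\leq n\leq\infty$, and let\/ $\lowfnl$ be exact and $n$-monotone on $\linlat$. Then $\lnex_\lowfnl=\lowfnl_*=(C)\int\cdot\dif\lowfnl_*$, and this functional is $n$-monotone and comonotone additive on $\gambles$.
\end{corollary}

\begin{proof}
  Eq.~\eqref{eq:natural} shows that $\lnex_\lowfnl\geq\lowfnl_*$, and Eq.~\eqref{eq:bound} with $\alowfnl=\lowfnl_*$ that $\lnex_\lowfnl\leq\lowfnl_*$. By Theorem~\ref{theo:main}, only the $n$-monotonicity of $\lowfnl_*$ remains to be proved.

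  Fix $p\in\SetN$ with $p\leq n$, gambles $f_0$, \dots, $f_p$, and $\epsilon>0$. For each non-empty $J\subseteq\{0,\dots,p\}$, write $f_J:=\bigwedge_{j\in J}f_j$ and choose $h_J\in\linlat$ with $h_J\leq f_J$ and $\lowfnl(h_J)\geq\lowfnl_*(f_J)-\epsilon$. The gambles $g_j:=\bigvee_{J\ni j}h_J$ belong to $\linlat$ and satisfy $g_j\leq f_j$, so
  \begin{equation*}
    h_J\leq\bigwedge_{j\in J}g_j\leq f_J.
  \end{equation*}
  Hence $\lowfnl(\bigwedge_{j\in J}g_j)$ is within $\epsilon$ of $\lowfnl_*(f_J)$, for every $J$. The sum in Eq.~\eqref{eq:n-monotone} is non-negative for $\lowfnl$ and the $g_j$, so it is at least $-2^p\epsilon$ for $\lowfnl_*$ and the $f_j$. Now let $\epsilon\to0$.
\end{proof}

The representation for measurable gambles \cite[Thm.~17]{cooman2008}, where the assumption $n\geq2$ is tacit, was originally a step towards Theorem~\ref{theo:main}. It now follows from it. Let $\field_\linlat$ be the field of events whose indicators lie in $\linlat$, and let $\gambles_{\field_\linlat}$ be the uniform closure of the linear span of those indicators.

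\begin{corollary}
  Under the assumptions of Corollary~\ref{cor:natural}, $\lowfnl$ has exactly one exact extension to the uniform closure of $\linlat$, and that extension is $n$-monotone. Moreover, let\/ $\alowfnl$ be the restriction of\/ $\lowfnl$ to $\field_\linlat$, and put\/ $\alowfnl_*(A):=\sup\set{\alowfnl(B)}{B\in\field_\linlat,\ B\subseteq A}$ for all events $A$. Then
  \begin{equation*}
    \lnex_\lowfnl(f)=\lnex_\alowfnl(f)=(C)\int f\dif\alowfnl_*
    \quad\text{for all $f\in\gambles_{\field_\linlat}$.}
  \end{equation*}
\end{corollary}

\begin{proof}
  Restricting $\lowfnl_*$ to the closure of $\linlat$ gives an exact $n$-monotone extension, and Eq.~\eqref{eq:continuity} gives uniqueness.

  The three functionals in the display are monotone, and they change by $c\lowfnl(1)$ when a constant $c$ is added to their argument. So they too satisfy Eq.~\eqref{eq:continuity}, and it suffices to consider $f$ in the span of the indicators in $\linlat$. Let $y_0<\dots<y_r$ be the values of $f$. Then $A_k:=\{f\geq y_k\}\in\field_\linlat$ and $f=y_0+\sum_{k=1}^r(y_k-y_{k-1})I_{A_k}$. By Eq.~\eqref{eq:choquet}, the Choquet integrals of $f$ with respect to $\alowfnl_*$ and $\lowfnl_*$ both equal
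  \begin{equation*}
    v:=y_0\lowfnl(1)+\sum_{k=1}^r(y_k-y_{k-1})\lowfnl(A_k).
  \end{equation*}
  Eq.~\eqref{eq:natural} gives $v\leq\lnex_\alowfnl(f)\leq\lnex_\lowfnl(f)$, and Corollary~\ref{cor:natural} gives $\lnex_\lowfnl(f)=v$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The proof of Theorem~\ref{theo:main} is short for three reasons. First, its two hypotheses enter only through the inequality~\eqref{eq:cut}, so one argument serves for both implications. This also shows that, for exact functionals on $\linlat$, that inequality is equivalent to each of them. Secondly, chain additivity applies to the level sets of two comonotone gambles as readily as to those of one. The single identity~\eqref{eq:both} therefore replaces both Greco's theorem and the usual separate proof that Choquet integrals are comonotone additive. Thirdly, we never have to prove that a Choquet integral is super-additive, because the functional we identify with it, the inner extension, is super-additive from the start.

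The last point also marks the scope of the argument. When only a $2$-monotone \emph{set function} is given, as in \cite[Thm.~11]{cooman2008}, the super-additivity of its Choquet integral does need a proof. We have not reproved that result, and the representation theorem for exact functionals does not depend on it.

\begin{thebibliography}{99}

\bibitem{alfonsi2015} A.~Alfonsi. \newblock A simple proof for the convexity of the Choquet integral. \newblock arXiv:1501.01453, 2015.

\bibitem{cerreia2012} S.~Cerreia-Vioglio, F.~Maccheroni, M.~Marinacci, and L.~Montrucchio. \newblock Signed integral representations of comonotonic additive functionals. \newblock {\em Journal of Mathematical Analysis and Applications}, 385:895--912, 2012.

\bibitem{cerreia2015} S.~Cerreia-Vioglio, F.~Maccheroni, M.~Marinacci, and L.~Montrucchio. \newblock Choquet integration on Riesz spaces and dual comonotonicity. \newblock {\em Transactions of the American Mathematical Society}, 367:8521--8542, 2015.

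\bibitem{chateauneuf2018} A.~Chateauneuf and B.~Cornet. \newblock Choquet representability of submodular functions. \newblock {\em Mathematical Programming}, 168:615--629, 2018.

\bibitem{choquet1953} G.~Choquet. \newblock Theory of capacities. \newblock {\em Annales de l'Institut Fourier}, 5:131--295, 1953--1954.

\bibitem{cooman2005} G.~de Cooman, M.~C.~M. Troffaes, and E.~Miranda. \newblock $n$-Monotone lower previsions. \newblock {\em Journal of Intelligent \& Fuzzy Systems}, 16:253--263, 2005.

\bibitem{cooman2008} G.~de Cooman, M.~C.~M. Troffaes, and E.~Miranda. \newblock $n$-Monotone exact functionals. \newblock {\em Journal of Mathematical Analysis and Applications}, 347:143--156, 2008. \newblock Results are numbered as in arXiv:0801.1962.

\bibitem{couceiro2011} M.~Couceiro and J.-L. Marichal. \newblock Axiomatizations of Lov\'asz extensions of pseudo-Boolean functions. \newblock {\em Fuzzy Sets and Systems}, 181:28--38, 2011.

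\bibitem{denneberg1994} D.~Denneberg. \newblock {\em Non-Additive Measure and Integral}. \newblock Kluwer Academic, Dordrecht, 1994.

\bibitem{greco1982} G.~H. Greco. \newblock Sulla rappresentazione di funzionali mediante integrali. \newblock {\em Rendiconti del Seminario Matematico della Universit\`a di Padova}, 66:21--42, 1982.

\bibitem{koenig2003} H.~K\"onig. \newblock The (sub/super)additivity assertion of Choquet. \newblock {\em Studia Mathematica}, 157:171--197, 2003.

\bibitem{maass2002} S.~Maa\ss. \newblock Exact functionals and their core. \newblock {\em Statistical Papers}, 43:75--93, 2002.

\bibitem{maass2003} S.~Maa\ss. \newblock {\em Exact functionals, functionals preserving linear inequalities, L\'evy's metric}. \newblock PhD thesis, University of Bremen, 2003.

\bibitem{schmeidler1986} D.~Schmeidler. \newblock Integral representation without additivity. \newblock {\em Proceedings of the American Mathematical Society}, 97:255--261, 1986.

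\bibitem{skulj2022} D.~\v{S}kulj. \newblock Normal cones corresponding to credal sets of lower probabilities. \newblock arXiv:2201.10161, 2022.

\bibitem{walley1981} P.~Walley. \newblock Coherent lower (and upper) probabilities. \newblock Statistics Research Report 22, University of Warwick, Coventry, 1981.

\bibitem{walley1991} P.~Walley. \newblock {\em Statistical Reasoning with Imprecise Probabilities}. \newblock Chapman and Hall, London, 1991.

\end{thebibliography}
\end{document}
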